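\documentclass[12pt]{article}
\usepackage{latexsym,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Exact limits of robustness for Lempel--Ziv coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V'yugin showed that a universal code can lose asymptotic optimality on a
sequence whose randomness deficiency grows arbitrarily slowly. We determine
how much of the optimality survives. If the deficiency with respect to a
computable stationary measure is at most $(\theta+o(1))\log^*n$, then the
lower limit of the per-letter redundancy of the Lempel--Ziv code over
Kolmogorov complexity is at most $1-2^{-\theta}$. No computable code has a
better bound for any $\theta$, even for ergodic measures. We also prove the
``one-bit catastrophe'' for the LZ78 algorithm in its extreme form: there is
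a computable sequence with compression ratio $0$ whose ratio becomes $1$
after the insertion, deletion or inversion of any one bit.
\end{abstract}

\section{Introduction}

The Lempel--Ziv algorithms \cite{LZ77,LZ78} compress almost every output of
a stationary ergodic source down to its entropy. Actual data agree with a
source only approximately, and they may contain errors. This paper concerns
the effect of these two disturbances on compression.

The disagreement between a sequence $\omega$ and a measure $P$ is measured by
the randomness deficiency $d_P(\omega_1\dots\omega_n)$. If it is bounded and
$P$ is computable and ergodic, the Kolmogorov complexity per letter tends to
the entropy \cite{Hoc09,Hoy12}. V'yugin \cite{Vyu08,Vyu16} studied what
happens when the deficiency grows. For ergodic Markov chains, Lempel--Ziv
codes tolerate any deficiency $o(n)$. For general ergodic sources, no
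prescribed unbounded rate of growth guarantees that the compression ratio
converges to the entropy.

In V'yugin's examples the Kolmogorov complexity per letter itself oscillates,
so the best possible description of the data fails in the same way as the
code. They leave open whether the code remains competitive with that
description. A bound valid for all sources might seem unlikely, since
Shields \cite{Shi93} proved that universal redundancy rates do not exist.

The problem of errors is known as Lutz's ``one-bit catastrophe'' question:
can one bit change the asymptotic compression ratio of the LZ78 algorithm
\cite{LaS97,PiS00}? Lagarde and Perifel \cite{LaP18} answered it by
constructing a sequence $\omega$ with ratio $0$ such that $0\omega$ has lower
ratio at least $1/6075$. Their construction leaves open whether one bit can
destroy the compression completely.

We prove that a robustness law common to all stationary sources exists, and
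that its scale is the iterated logarithm $\log^*n$. If the deficiency is at
most $(\theta+o(1))\log^*n$, the lower limit of the Lempel--Ziv redundancy is
at most $1-2^{-\theta}$ (Theorem~\ref{th-1}). This bound is exact, and no
other computable code improves it (Theorem~\ref{th-2}). In this sense the
Lempel--Ziv codes are as robust as a code can be. The same quantity bounds
the lasting damage from finitely many errors (Corollary~\ref{cor-1}). Without
a restriction on the deficiency the damage can be total: we construct a
sequence with LZ78 ratio $0$ for which every single error, at any position,
gives ratio $1$ (Theorem~\ref{th-3}).

\section{Complexity, randomness and codes}

All words and sequences are binary, and logarithms have base $2$. The length
of a word $x$ is $l(x)$, and $x^n$ is the prefix of length $n$ of a word or
sequence $x$. A subword is a block of consecutive letters. By $\log^*n$ we
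denote the number of applications of $\log$ needed to make $n$ at most $1$.

Let $K(x)$ be the plain and $Km(x)$ the monotone Kolmogorov complexity of
$x$. They differ by $O(\log l(x))$. The {\it randomness deficiency} with
respect to a computable measure $P$ is
$$
d_P(x)=-\log P(x)-Km(x).
$$
We use two standard facts \cite{Lev73,LiV97}. First, $d_P$ is bounded below,
and $\sup_nd_P(\omega^n)<\infty$ for $P$-almost all $\omega$. Second, if
$p\ge0$ is a lower semicomputable function on words with
$\sum_xp(x)<\infty$, then
\begin{equation}\label{coding}
Km(x)\le-\log p(x)+O(1).
\end{equation}
The rate at which $\omega$ violates randomness will be measured by
$$
\theta_P(\omega)=\limsup_{n\to\infty}\frac{d_P(\omega^n)}{\log^*n}.
$$

A {\it code} is a computable map $\phi$ from words to words which is
injective on the words of each length. Its {\it compression ratio} and
{\it redundancy} are
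$$
\rho_\phi(x)=\frac{l(\phi(x))}{l(x)},\qquad
r_\phi(x)=\frac{l(\phi(x))-K(x)}{l(x)}.
$$
Always $r_\phi(\omega^n)\ge-o(1)$. If $d_P(\omega^n)=o(n)$, then
$K(\omega^n)=-\log P(\omega^n)+o(n)$, so $r_\phi$ agrees up to $o(1)$ with
the usual pointwise redundancy relative to $P$.

The Lempel--Ziv algorithms cut a word of length $n$ into phrases. In LZ78 the
next phrase is the shortest block which is not an earlier phrase. In LZ77,
taken here with an unbounded window, it is the shortest block with no earlier
occurrence. In both cases all phrases except possibly the last are distinct,
and a phrase of length $m$ is encoded by at most $\log n+O(\log(m+1))$ bits.
For LZ78 with $k$ phrases the code length is $k\log k+O(k)$.

Let $c(x)$ be the largest number of distinct nonempty subwords that can be
chosen in $x$ without overlaps. Put
$$
LZ(x)=c(x)\log c(x),\qquad r(x)=\frac{LZ(x)-K(x)}{l(x)}.
$$
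For $l(x)=n$ we have $c(x)=O(n/\log n)$, because only $O(\sqrt n)$ words are
shorter than $\frac12\log n$. By concavity of the logarithm, both algorithms
satisfy
\begin{equation}\label{lz}
l(\phi(x))\le LZ(x)+o(n)
\end{equation}
uniformly in $x$. We call any code with this property a {\it Lempel--Ziv
code}.

\section{Robustness property of Lempel--Ziv codes}

The following theorem does not require ergodicity or any rate of mixing.

\begin{theorem}\label{th-1}
Let $\phi$ be a Lempel--Ziv code and $P$ a computable stationary measure.
Then for every infinite sequence $\omega$
\begin{equation}\label{law}
\liminf_{n\to\infty}r_\phi(\omega^n)\le
\liminf_{n\to\infty}r(\omega^n)\le1-2^{-\theta_P(\omega)}.
\end{equation}
If $d_P(\omega^n)=o(\log^*n)$, then moreover
\begin{equation}\label{law-0}
\liminf_{m\to\infty}\ \max_{m\le n\le2^m}r_\phi(\omega^n)=0.
\end{equation}
\end{theorem}

Call $s(y)=l(y)-K(y)$ the {\it saving} on a word $y$. A Lempel--Ziv code
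collects almost all savings available on very short subwords. This is a
finite form of the argument used for distinct parsings in
\cite{LZ78,OrW93}. Its proof is in Appendix~1.

\begin{lemma}\label{saving}
For every $\delta>0$ there is an $m$ with the following property. Let
$l(x)=n\ge m$, and let $y_1,\dots,y_t$, $t\ge0$, be non-overlapping subwords
of $x$ with lengths between $m$ and $\sqrt{\log n}$. Then
$$
LZ(x)\le n-\sum_{i=1}^ts(y_i)+\delta n.
$$
\end{lemma}

Thus a word with large redundancy must have savings which are absent at the
smaller scales. The next proposition shows that this is unlikely to happen at
many scales. It is related to the exponential upcrossing inequalities of
Ivanov \cite{Iva96}, Kalikow and Weiss \cite{KaW99} and Hochman \cite{Hoc09},
and it borrows from that work the idea of comparing coverings at successive
scales.

\begin{proposition}\label{scales}
For $0<\gamma<\epsilon<1$ there is an $m$ with the following property. Let
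$I_1,\dots,I_j$ be finite nonempty sets of integers such that
$$
\min I_1\ge m,\qquad \max I_i\le\sqrt{\log\min I_{i+1}}\quad(i<j).
$$
Let $A$ be the set of sequences $\omega$ such that every $I_i$ contains an
$n$ with $r(\omega^n)\ge\epsilon$. Then for every stationary measure $P$
$$
P(A)\le\gamma^{-1}(1-\gamma)^{j-1}.
$$
\end{proposition}
{\it Proof}.
Put $\delta=(\epsilon-\gamma)/2$. Take $m$ from Lemma~\ref{saving}, so large
that $\sqrt{\log n}\le\delta n$ for $n\ge m$. Fix $\omega$ and $N$, and let
$E$ be the set of $t\le N$ for which $\omega_t\omega_{t+1}\dots\in A$.

For each $i$ we cover $E$ by disjoint windows of level $i$. Take the least
$t\in E$ not yet covered, choose $n\in I_i$ with
$r(\omega_t\dots\omega_{t+n-1})\ge\epsilon$, add the window $[t,t+n-1]$, and
continue. Let $S_i$ be the total saving on the words in these windows.

Consider a window of level $i+1$ containing a word $y$ of length $n$. The
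windows of level $i$ which begin in it lie inside it, with at most one
exception. By Lemma~\ref{saving} their total saving is at most
$$
n-LZ(y)+2\delta n\le s(y)-\gamma n\le(1-\gamma)s(y).
$$
Here we used $LZ(y)\ge K(y)+\epsilon n$ and $s(y)\le n$. Every window of
level $i$ begins at a point of $E$, and so in exactly one window of level
$i+1$. Hence $S_i\le(1-\gamma)S_{i+1}$.

Lemma~\ref{saving} with $t=0$ gives $s(y)\ge\gamma l(y)$ for the word $y$ in
any window. Therefore
$$
\gamma|E|\le S_1\le(1-\gamma)^{j-1}S_j\le(1-\gamma)^{j-1}(N+\max I_j).
$$
By stationarity the expectation of $|E|$ is $NP(A)$. Divide by $N$ and let
$N\to\infty$.
$\bigtriangleup$

\medskip
{\it Proof of Theorem~\ref{th-1}}.
The first inequality in (\ref{law}) follows from (\ref{lz}). Put
$\theta=\theta_P(\omega)$. Since $r\le1+o(1)$ by Lemma~\ref{saving}, we may
assume $\theta<\infty$. If the second inequality fails, there are rational
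numbers $1-2^{-\theta}<\gamma<\epsilon<1$ such that
$r(\omega^n)\ge\epsilon$ for all large $n$.

Take $n_1$ large and put $n_{i+1}=2^{n_i^2}$. We have
$4n_{i+1}^2\le2^{4n_i^2}$, so $\log^*n_j\le j+O(1)$. Let $A_j$ be the set of
words $x$ of length $n_j$ such that $r(x^{n_i})\ge\epsilon$ for all $i\le j$.
These sets are uniformly enumerable, because $K$ is upper semicomputable.
Define
$$
p(x)=j^{-2}(1-\gamma)^{-j}P(x)\quad\mbox{for }x\in A_j,
$$
and $p(x)=0$ outside these sets. The function $p$ is lower semicomputable,
and it is summable by Proposition~\ref{scales} with $I_i=\{n_i\}$. Since
$\omega^{n_j}\in A_j$, inequality (\ref{coding}) gives
$$
d_P(\omega^{n_j})\ge-j\log(1-\gamma)-2\log j-O(1).
$$
Hence $\theta\ge-\log(1-\gamma)>\theta$, a contradiction.

If (\ref{law-0}) fails, then for some $\epsilon>0$ every interval $[m,2^m]$
with $m$ large contains an $n$ with $r(\omega^n)\ge\epsilon$. Repeat the
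argument with $I_i=[m_i,n_i]$, where $n_i=2^{m_i}$ and $m_{i+1}=2^{n_i^2}$.
Now $\log^*n_j=O(j)$, and $d_P(\omega^{n_j})$ again grows at least linearly
in $j$. So $\theta>0$.
$\bigtriangleup$

\begin{corollary}\label{cor-1}
Under the assumptions of Theorem~\ref{th-1}, let $\beta$ be obtained from
$\omega$ by finitely many insertions, deletions and inversions of letters.
Then
$$
\liminf_{n\to\infty}\bigl(\rho_\phi(\beta^n)-\rho_\phi(\omega^n)\bigr)
\le1-2^{-\theta_P(\omega)}.
$$
\end{corollary}
Indeed, $c(\beta^n)\le c(\omega^n)+O(1)$ and
$l(\phi(\omega^n))\ge K(\omega^n)-o(n)$. So the difference of the ratios is at
most $r(\omega^n)+o(1)$.

\section{Non-robustness property of arbitrary codes}

We now show that no code has a better guarantee than (\ref{law}).

\begin{theorem}\label{th-2}
Let $\phi$ be any code, let $0<b<1$ be rational, and put
$\theta=-\log(1-b)$. There are a computable stationary ergodic measure $P$
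and an infinite sequence $\alpha$ such that
\begin{gather}
d_P(\alpha^n)\le\theta\log^*n+2\log\log^*n+O(1),\label{t2-1}\\
K(\alpha^n)=O(\sqrt n),\label{t2-2}\\
\liminf_{n\to\infty}\rho_\phi(\alpha^n)\ge b.\label{t2-3}
\end{gather}
\end{theorem}
{\it Proof}.
We first replace the code by a measure. By injectivity,
$\sum_{l(x)=n}2^{-l(\phi(x))}\le n+1$. Let $Q_n$ choose a word $x$ of length
$n$ with probability proportional to $2^{-l(\phi(x))}$ and continue it by fair
coin tosses. The measure $Q=\sum_{n\ge1}Q_n/(n(n+1))$ is computable and
positive on all words, and
\begin{equation}\label{dom}
l(\phi(x))\ge-\log Q(x)-O(\log l(x)).
\end{equation}

{\it Construction}.
Put $a_1=256$ and $a_{i+1}=2^{\lceil\sqrt{a_i}\rceil}$. Define words $W_i$ of
length $N_i$ by $W_1=0$ and
$$
W_{i+1}=W_iZ_{i,1}W_iZ_{i,2}\dots W_iZ_{i,a_i^2}.
$$
The words $Z_{i,k}$ have length $\lceil bN_i/(1-b)\rceil$ and will be chosen
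below.

Let $m_1,m_2,\dots$ be independent, with $m_i$ uniform on
$\{1,\dots,a_i^2-a_i\}$. Let $V_i$ be the part of $W_{i+1}$ which follows the
$m_i$-th displayed copy of $W_i$. Put $U_1=W_1$ and $U_{i+1}=U_iV_i$. Then
$U_{i+1}$ is a suffix of $W_{i+1}$ of length at least $a_i$. Different tuples
$(m_1,\dots,m_i)$ give suffixes with different starting positions.

We choose the words $Z_{i,k}$ so that, with probability at least
$1-2^{-i-1}$,
\begin{equation}\label{hard}
Q(U_iy)<2^{i+1-b\,l(y)}Q(U_i)\quad\mbox{for all prefixes $y$ of $V_i$}.
\end{equation}
To see that this is possible, fix $m_1,\dots,m_i$ and fill the words
$Z_{i,k}$ by fair coin tosses. Let $f(y)$ be the number of tossed letters in a
prefix $y$ of $V_i$. Since $V_i$ begins with one of the words $Z_{i,k}$, we
have $f(y)\ge b\,l(y)$. As $y$ grows, $2^{f(y)}Q(U_iy)/Q(U_i)$ is a
nonnegative supermartingale starting at $1$. It reaches $2^{i+1}$ with
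probability at most $2^{-i-1}$. Averaging over $m_1,\dots,m_i$ shows that the
required words exist. The inequalities (\ref{hard}) are strict and finite in
number, so such words can be found by search. Thus $W_i$ is computable
from~$i$.

Let $\nu$ be the distribution of the infinite sequence extending all the
$U_i$. It is a computable measure. With probability at least $1/2$, condition
(\ref{hard}) holds for all $i$. So we can fix an outcome $\alpha$ for which it
holds for all $i$ and $d_\nu(\alpha^n)$ is bounded.

To define $P$, concatenate independently chosen words, taking $W_i$ with
probability proportional to $1/(i(i+1)N_i)$, and pass to the stationary
version of this process. In that version the initial word is $W_i$ with
probability $1/(i(i+1))$, and it is read from a uniformly chosen position. The
measure $P$ is computable. It is ergodic, being a factor of a tower of
integrable height over a Bernoulli shift.

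{\it Properties of the construction}.
For $n>a_1$ define $i$ by $a_{i-1}<n\le a_i$. Since
$a_{k+1}^{1/4}\ge2^{a_k^{1/4}}$ for all $k$, we have $i\le\log^*n+O(1)$. Also,
\begin{equation}\label{size}
N_{i+1}\le(1-b)^{-i}\prod_{k\le i}a_k^2\Bigl(1+\frac1{N_k}\Bigr)
\le C(1-b)^{-i}\prod_{k\le i}(a_k^2-a_k)
\end{equation}
for a constant $C$. Let $J$ be the number of occurrences of $\alpha^n$ in
$W_{i+1}$. Every possible value of $U_{i+1}$ has length at least $n$, so
$$
\nu(\alpha^n)\le\frac{J}{\prod_{k\le i}(a_k^2-a_k)},\qquad
P(\alpha^n)\ge\frac{J}{(i+1)(i+2)N_{i+1}}.
$$
By (\ref{size}),
\begin{equation}\label{def-i}
d_P(\alpha^n)\le d_\nu(\alpha^n)+\theta i+2\log i+O(1),
\end{equation}
which proves (\ref{t2-1}).

The word $\alpha^n$ is determined by $i$, $n$ and a position in $W_{i+1}$.
Hence $K(\alpha^n)=O(\log a_i)=O(\sqrt{a_{i-1}})$, which proves (\ref{t2-2}).

Finally, multiplying the inequalities (\ref{hard}) along $\alpha^n$ gives
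$-\log Q(\alpha^n)\ge bn-O(i^2)$. Together with (\ref{dom}), this proves
(\ref{t2-3}).
$\bigtriangleup$

\medskip
For a code $\phi$ and $\theta\ge0$, let $R_\phi(\theta)$ be the supremum of
$\liminf_nr_\phi(\omega^n)$ over all computable stationary ergodic measures
$P$ and all $\omega$ with $\theta_P(\omega)\le\theta$.
Theorems~\ref{th-1} and~\ref{th-2} give the exact law.

\begin{corollary}
For every code $\phi$ and every $\theta\ge0$ we have
$R_\phi(\theta)\ge1-2^{-\theta}$. For Lempel--Ziv codes equality holds for all
$\theta$.
\end{corollary}

{\bf Remark.}
The lower limit in Theorem~\ref{th-1} cannot be replaced by the upper limit,
however slowly the deficiency grows. Given a computable nondecreasing
unbounded function $\sigma$, run the same construction with a computable
sequence $a_i$ such that $a_i\ge a_{i-1}^2$ and $\sigma(a_{i-1})\ge i^2$. By
(\ref{def-i}), $d_P(\alpha^n)\le\sigma(n)$ for large $n$. Inequality
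(\ref{t2-3}) still holds, and $K(\alpha^n)=O(\log n)$ at the lengths $n=a_i$.
So $\limsup_nr_\phi(\alpha^n)\ge b$.

\section{Non-robustness under a single error}

In this section $\rho$ is the compression ratio of LZ78. Call two words
{\it unbalanced} if they differ in the number of zeros or in the number of
ones.

\begin{theorem}\label{th-3}
There is a computable sequence $\omega$ such that
$\lim_n\rho(\omega^n)=0$, while $\lim_n\rho(\beta^n)=1$ for every sequence
$\beta$ obtained by replacing a prefix $v$ of $\omega$ by a word $u$, where
$u$ and $v$ are unbalanced. In particular, the ratio becomes $1$ after the
insertion, deletion or inversion of any one letter of $\omega$.
\end{theorem}

A {\it parser} is a running copy of the algorithm. Its {\it dictionary}
consists of the empty word and the completed phrases, and is closed under
taking prefixes. The parser is {\it at a boundary} if it has no unfinished
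phrase. Parser $0$ will read $\omega$ and the other parsers will read altered
sequences. After the alterations they all receive the same letters.

\begin{proposition}\label{block}
Fix integers $q\ge1$ and $R\ge30$. Let $n$ be sufficiently large, and put
$h=\lceil\log n\rceil$. Suppose that parsers $0,\dots,q$ have each read at
most $2n$ letters, and that for each $k\ge1$ the inputs of parsers $0$ and $k$
are unbalanced. Then there is a word $B$, with $n/h\le l(B)\le2n/h$, on which
parser $0$ completes at most $7l(B)/(Rh)$ phrases and every other parser
completes at least $(1-1/R)\,l(B)/h$ phrases.
\end{proposition}

{\it Proof of Theorem~\ref{th-3}}.
Suppose $\omega^n$ is defined. By exhaustive search find the largest $s\le n$
for which a word $B$ as in Proposition~\ref{block} exists for $R=s+30$ and for
all unbalanced alterations with $l(u),l(v)\le s$. Append this word. If there is
no such $s$, append the letter $0$.

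By the proposition, $s\to\infty$ as $n\to\infty$. The appended words have
length $o(n)$. Summing over them, we find that $\omega^n$ has $o(n/\log n)$
phrases, while for every fixed alteration $\beta^n$ has at least
$(1-o(1))n/\log n$ phrases. Finally, $\rho\le1+o(1)$ on all words by
(\ref{lz}) and Lemma~\ref{saving}.
$\bigtriangleup$

\medskip
{\it Proof of Proposition~\ref{block}}.
As in \cite{LaP18}, parser $0$ is fed the successive prefixes of randomly
chosen words, and auxiliary phrases are inserted to keep the other parsers out
of step. Our auxiliary phrases are truncations of the previous word. We shall
choose the points of truncation so that nearly all phrases of all the other
parsers have length $(1+o(1))h$.

Put
$$
w=\lceil\sqrt h\rceil,\qquad\lambda=h+2w,\qquad L=Rh.
$$
Constants in $O(\cdot)$ depend only on $q$ and $R$. No parser will read more
than $4n$ letters in all. Hence every dictionary word has length $O(\sqrt n)$,
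and any one parser can be brought to a boundary by at most $h+3$ letters.

{\it Preparation}.
Treat the parsers in turn. Bring each to a boundary and feed the words of
length at most $h-w$ missing from its dictionary, in order of length. Then
bring parser $0$ to a boundary. This takes $O(hn2^{-w})=o(n/h^2)$ letters.
From now on every completed phrase is longer than $h-w$.

{\it Choice of words}.
An integer $i$ with $3h\le i\le L-h$ is called a {\it cut}. A pair $(x,y)$ of
words of length $L$ is {\it good} at a moment $\tau$ if two conditions hold.
\begin{itemize}
\item[(G1)] No word of length $w$ occurs more than once in $x$ and $y$ taken
together.
\item[(G2)] If $i$ is a cut, $l(t)\le w$ and $h-w\le m\le L$, then no subword
of length $\lambda$ of $x^i\,t\,y^m\,x$ occurs in the input of any parser
before $\tau$.
\end{itemize}
A uniformly random pair violates (G1) with probability $O(h^22^{-w})$. A
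subword in (G2) contains at least $h+w$ distinct coordinates of $(x,y)$. Apart
from the letters of $t$, it is specified in $O(h^4)$ ways, and there are
$O(n)$ places where it could occur. So (G2) fails with probability
$O(h^42^{-w})$.

Call $x$ {\it suitable} at $\tau$ if $(x,y)$ is good at $\tau$ for at least
half of all $y$. By Markov's inequality a fraction $1-o(1)$ of all $x$ are
suitable.

{\it Construction}.
The rest of $B$ consists of rounds $j=0,1,\dots$. Rounds $1,\dots,q$ are
preceded by connecting words, supplied by Lemma~\ref{connect} below. At the
beginning $\tau_j$ of round $j$ we choose a word $x_j$ which is suitable at
$\tau_j$. For $j\ge1$ we also require $(x_{j-1},x_j)$ to be good at
$\tau_{j-1}$. These requirements are compatible, since $x_{j-1}$ was suitable.

In round $0$ we repeatedly feed the shortest prefix of $x_0$ missing from the
dictionary of parser $0$, until $x_0$ is in that dictionary.

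In round $j\ge1$ write $x=x_{j-1}$ and $y=x_j$. Let $X_i$ be $x^{i+1}$ with its
last letter inverted. A {\it step} consists in choosing a cut $i$ and feeding
two words:
\begin{itemize}
\item a shortest extension $x^it$ of $X_i$, possibly $X_i$ itself, missing
from the dictionary of parser $0$;
\item the shortest prefix $y'$ of $y$ missing from that dictionary.
\end{itemize}
Each of these is one phrase of parser $0$. By (G1), $y'$ does not depend on
$i$. The round ends when $y$ enters the dictionary of parser $0$.

Every round feeds the prefixes of $x_j$ of all lengths from $\lambda$ to $L$.
So it has at least $L^2/3$ letters. It has $O(h^2)$ letters, and parser $0$
completes at most $2L$ phrases in it.

Call a round {\it regular} for a parser if all its letters, except the first
$O(h)$ and the last $O(h)$, lie in phrases of length $h+O(w)$. We shall make
round $j$ regular for parsers $1,\dots,\min(j,q)$.

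Imagine that a parser reads $x$ from its current state. A cut $i$ is
{\it usable} for it if it would be at a boundary after $b$ letters for some
$b$ with $i-h<b\le i$. A set of parsers is {\it ready} for $x$ if at least
$h/2$ cuts are usable for all of them. The following lemma is proved in
Appendix~2.

\begin{lemma}\label{connect}
Let $j\ge1$, and let round $j-1$ be regular for parsers
$1,\dots,\min(j-1,q)$. There is a connecting word after which parser $0$ is at
a boundary and parsers $1,\dots,\min(j,q)$ are ready for $x_{j-1}$. For $j>q$
it is empty. For $j\le q$ it consists of $O(h^2)$ letters together with at
most one word $g$ taken from a current dictionary.
\end{lemma}

{\it Properties of the construction}.
Fix $j\ge1$. Call a word of length $\lambda$ {\it new} if it occurs in no input
before $\tau_{j-1}$. Up to the end of round $j$,
\begin{equation}\label{few}
\mbox{each dictionary has $O(h)$ words containing a new word.}
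\end{equation}
Indeed, apart from $g$, the parsers read $O(h^2)$ letters after $\tau_{j-1}$,
and these meet $O(h)$ phrases. So (\ref{few}) holds when $g$ is selected. All
prefixes of $g$ are then dictionary words, and therefore
\begin{equation}\label{tail}
\mbox{new words occur in $g$ only among its last $O(h)$ letters.}
\end{equation}
Thus $g$ contributes only $O(1)$ more phrases to (\ref{few}).

Since $X_i$ contains a new word, (\ref{few}) also shows that
$l(t)=O(\log h)\le w$ in every step.

\begin{lemma}\label{step}
Suppose that a set of parsers is ready for $x$ before a step of round $j$.
Then some cut $i$, usable for all of them, has the following property. Let any
of them read $v_i=x^i\,t\,y'\,x$, and let $b(i)$ be its last boundary not
exceeding $i$. Every phrase which starts after this boundary, and at least
$3h/2$ letters before the end of $v_i$, has length $h+O(w)$.
\end{lemma}
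{\it Proof}.
Fix one of the parsers. Number the phrases in question by $e=0,1,\dots$; there
are at most $4R$ of them. Let $u_e(i)$ be the subword of $v_i$ of length
$\lambda$ which starts where phrase $e$ starts. By (G2) it is new.

For a new word $u$, let $\mu(u)$ be the number of words beginning with $u$ in
the dictionary before the step. By (\ref{few}), $\sum_u\mu(u)=O(h)$. All proper
prefixes of a phrase are in the dictionary, and reading $v_i$ adds $O(1)$
words to it. So phrase $e$ has length at most
\begin{equation}\label{len}
\lambda+\mu(u_e(i))+O(1).
\end{equation}

Start with the cuts usable for all the parsers, and discard some of them by
induction on $e$. Suppose that for the remaining cuts the phrases before
phrase $e$ have length $h+O(w)$. We claim that on these cuts the map
$i\mapsto u_e(i)$, where defined, takes each value $O(w)$ times.

The function $b(i)$ takes $O(1)$ values, since these are boundaries in the
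parsing of the fixed word $x$. For $e=0$ and a given value of $b(i)$, the word
$u_0(i)$ determines $i$. Indeed, $i-b(i)<h$, so $u_0(i)$ contains the inverted
letter, and this is its first disagreement with $x$.

Let $e\ge1$, and let $p_e(i)$ be the starting position of phrase $e$ relative
to the beginning of $y'$. Then
$$
p_e(i)=b(i)-i+eh+O(w),
$$
so $p_e$ takes each value $O(w)$ times. Phrase $0$ contains the inverted
letter, so $u_e(i)$ lies in $ty'x$. Consider its two blocks of length $w$ at
offsets $w$ and $\lfloor h/2\rfloor$. At least one lies wholly in $y'$ or
wholly in $x$. By (G1), the word $u_e(i)$ therefore determines $p_e(i)$ up to
$O(1)$ possibilities. The claim follows.

By the claim, the sum of $\mu(u_e(i))$ over the remaining cuts is $O(wh)$.
After discarding at most $h/(20qR)$ cuts we have $\mu(u_e(i))=O(w)$ for the
rest. By (\ref{len}), this completes the induction step. Over all parsers and
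all $e$ we discard at most $h/5$ cuts, so some cut remains.
$\bigtriangleup$

\medskip
Choose every cut by Lemma~\ref{step}. The final copy of $x$ in $v_i$ shows
that after the step all but $O(w)$ cuts are usable for these parsers, so they
are again ready. It also shows that their phrases have length $h+O(w)$ up to
the boundary $b(i)$ of the next step. Hence round $j$ is regular for parsers
$1,\dots,\min(j,q)$. The constants in (\ref{few}) and in Lemma~\ref{step} do
not depend on $j$, so the construction continues by induction.

End $B$ with the first round after which $l(B)\ge n/h$. The preparation, the
connecting words and the first $q$ rounds have $o(n/h^2)$ letters in total. On
the other rounds, the mean phrase length is at least $L/6$ for parser $0$ and
is $(1+o(1))h$ for every other parser. This proves Proposition~\ref{block}.
$\bigtriangleup$

{\small

\section{Appendix~1}

{\bf Savings on short subwords}.
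We prove Lemma~\ref{saving}. Choose $c=c(x)$ distinct non-overlapping subwords
of $x$. Their ends cut $x$ into at most $2c+1$ segments. Discard the words
$y_i$ with $s(y_i)\le0$, and also those which do not lie in one segment. The
latter have total length at most $2c\sqrt{\log n}=o(n)$. So for large $m$ the
sum of the savings decreases by at most $\delta n/2$.

Divide each segment into pieces: the remaining words $y_i$ and the gaps
between them. Describe $y_i$ by a shortest program, and a gap by its letters.
Precede each description by its length in self-delimiting form and by two
bits, which give the type of the piece and say whether it ends the segment. The
resulting descriptions of segments belong to a prefix-free set, and distinct
words get distinct descriptions. By Kraft's inequality and convexity, their
total length is at least $c\log c$.

On the other hand, let $k$ be the number of pieces. By concavity of the
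logarithm, the total length is at most
$$
n-\sum_is(y_i)+O\bigl(k\log(2+n/k)\bigr),
$$
where the sum is over the remaining words. Since $k\le2n/m+2c+1$ and $n\ge m$,
we have $k/n=O(1/\log m)$. So the last term is at most $\delta n/2$ for large
$m$.
$\bigtriangleup$

\section{Appendix~2}

{\bf Separation of parsers}.
We prove Lemma~\ref{connect}. Put $x=x_{j-1}$. This word is in the dictionary
of parser $0$, and all its subwords of length $\lambda$ are new. Let
$\tilde x$ be $x$ without its first $2h$ letters. Call the subwords of
$\tilde x$ of length $\lambda$ {\it deep}.

The connecting word will consist of
\begin{itemize}
\item one run of $O(h)$ prefixes of $x$, with lengths in $(h-w,3h]$;
\item $O(1)$ words of length $O(h)$;
\item at most one dictionary word $g$.
\end{itemize}
No deep word occurs inside the run. Otherwise, among its last $2w$ letters
there would be a block of length $w$ lying in one prefix of the run. This block
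also occurs in $x$ beyond position $3h$, contrary to (G1). Together with
(\ref{tail}), this shows that
\begin{equation}\label{local}
\parbox{0.8\textwidth}{the occurrences of deep words which meet the connecting
word lie in $O(1)$ intervals of length $O(h)$.}
\end{equation}

{\it Parsers for which round $j-1$ was regular}.
For such a parser, let $M$ be the greatest length of a subword of $\tilde x$
occurring in a dictionary word. At the moment $\tau_{j-1}$ we have $M<\lambda$.
A new phrase increases $\max(M,\lambda)$ by at most one, and only if it
contains a deep word. All but $O(1)$ phrases of round $j-1$ have length
$h+O(w)$, so $M\le h+O(w)$ at its end. By (\ref{local}), this remains true
after the connecting word and during a further reading of $x$.

In that reading every phrase therefore meets $\tilde x$ in at most $h+O(w)$
letters. If a cut $i$ is not usable, then positions $i-h+1,\dots,i+1$ lie in
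$\tilde x$ and in one phrase. So all but $O(w)$ cuts are usable for all these
parsers. This proves the lemma for $j>q$.

{\it Parser $j$, where $j\le q$}.
Say that a parser {\it swallows} $x$ if, reading $x$ from its current state, it
has no boundary at positions $3h,\dots,L-2h$. A parser which does not swallow
$x$ has at least $h$ usable cuts. It therefore suffices to reach a state in
which parser $0$ is at a boundary and parser $j$ does not swallow $x$.

Let $f$ be the deep word beginning at position $3h+1$ of $x$. At every moment
considered below, even after a further reading of $x$,
\begin{equation}\label{occ}
\mbox{$f$ occurs at most $L+O(1)$ times in the input of any parser.}
\end{equation}
Indeed, $f$ does not occur before $\tau_{j-1}$. Round $j-1$ consists of
prefixes of $x$ and, if $j\ge2$, of $x_{j-2}$. These are longer than $h-w$ and
are separated by at most $w$ letters. In an occurrence of $f$ inside this
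round, one of the two blocks of length $w$ at offsets $0$ and
$\lfloor h/2\rfloor$ lies in a single such prefix. By (G1) this is a prefix of
$x$, and the occurrence begins $3h$ letters after its start. There are at most
$L$ such prefixes. By (G1), two occurrences of $f$ overlap in fewer than $w$
letters. Hence (\ref{local}) leaves only $O(1)$ other occurrences.

If a parser swallows $x$, consider the prefixes of the swallowing phrase which
end at positions $3h+\lambda,\dots,L-2h$ of $x$. They are at least $L-7h$
dictionary words, all containing $f$ at the same offset. Different dictionary
words occupy disjoint parts of the input. So (\ref{occ}) has two consequences.

\begin{itemize}
\item[(S1)] A parser which has $x^{L-2h}$ in its dictionary and is not at a
boundary does not swallow $x$. Otherwise the prefixes of $x^{L-2h}$ and those
of the swallowing phrase would contain $f$ at different offsets. This would
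give $2(L-7h)\ge L+16h$ occurrences of $f$.

\item[(S2)] If a parser swallows $x$, then reading $X_i$ leaves it at a
boundary for all but $7h+O(1)$ values of $i\in[5h,L-2h]$. Indeed, each
exception gives a further dictionary word containing $f$, which ends with the
inverted letter.
\end{itemize}

We now construct the connecting word in three stages.

First, bring parser $j$ to a boundary and feed successive prefixes of $x$ as
its phrases, until $x^{3h}$ is in its dictionary. Then bring parser $0$ to a
boundary. If parser $j$ does not swallow $x$, we are done.

Otherwise both parsers swallow $x$. The interval $[5h,L-2h]$ contains at least
$23h$ integers. So by (S2) we can feed a word $X_i$ which leaves both at a
boundary. If parser $j$ now does not swallow $x$, we are done. If it does, then
$x^{L-2h}$ is in its dictionary, because its first phrase extends beyond
position $3h$. By (S1), it remains to put parser $0$ at a boundary while parser
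$j$ is not at one.

At this point the input of each of the two parsers is a concatenation of all
its dictionary words. The inputs are unbalanced, so the dictionaries differ.
Feed a shortest word $g$ in their symmetric difference. Exactly one of the two
parsers is then at a boundary. If it is parser $0$, we are done. If it is
parser $j$, feed the letters of $x$ until parser $0$ first reaches a boundary.
By (S1), applied to parser $0$, this takes between $1$ and $L-2h$ letters. The
word just fed is in the dictionary of parser $j$, so parser $j$ is not at a
boundary.
$\bigtriangleup$

}

\end{document}
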